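\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\newtheorem{rem}[Thm]{Remark}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\spec}{\mathrm{spec}}

\title{\textsf{The sharp transition of the Su--Schrieffer--Heeger polaron}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Su--Schrieffer--Heeger polaron is an electron on a chain whose hopping amplitude is modulated by optical phonons. Numerical work indicates that its ground state acquires a nonzero momentum at a critical coupling. We prove that such a transition occurs at every phonon frequency, and that the critical coupling lies between two absolute constants. Below the first constant the energy is minimal only at total momentum zero. Above the second it is minimal only near $\pm\pi/2$. In between, the ground state energy fails to be analytic. We also show that the effective mass diverges in the strong coupling limit.
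\end{abstract}

\section{Introduction}

An electron on a chain hops more easily across a short bond than across a long one. We consider this coupling in the form due to Su, Schrieffer and Heeger (SSH) \cite{SSH}, with a single electron and dispersionless phonons. A state is a square summable sequence $(\Psi_x)_{x\in\Z}$ in the bosonic Fock space $\mathfrak F$ over $\ell^2(\Z)$, and the hamiltonian acts by
\[
(H\Psi)_x=\omega N\Psi_x-u_x\Psi_{x+1}-u_{x-1}\Psi_{x-1},\qquad
u_x=t+\alpha(X_x-X_{x+1}).
\]
Here $X_j=b_j+b_j^*$ is the displacement of the $j$-th ion, $[b_i,b_j^*]=\delta_{ij}$, and $N=\sum_jb_j^*b_j$. The constants $t,\omega,\alpha>0$ are the bare hopping, the phonon frequency and the coupling. The model has two dimensionless parameters, $\omega/t$ and
\[
\lambda=\frac{2\alpha^2}{t\omega}.
\]
Let $E(P)$ be the lowest energy at total momentum $P$. The problem is to decide where $E$ attains its minimum.

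If the phonons couple to the electron density, as in the models of Fr\"ohlich and Holstein, Perron--Frobenius arguments place the minimum at $P=0$ for all couplings \cite{Gross72,GL,LMM}. The ground state energy is then analytic in the coupling \cite{GL,Lowen}. Marchand et al.\ \cite{Marchand} discovered numerically that the SSH polaron behaves differently: at a critical $\lambda$ the minimum leaves $P=0$. They explained this by second order perturbation theory for $\omega/t\to\infty$, where the critical value tends to $1/2$. They also pointed out that for small $\omega/t$ the existence of a critical point is less clear, since the higher order diagrams have no definite sign, and that simulations become very difficult for $\omega/t<0.3$. Further numerical evidence, in one and two dimensions, can be found in \cite{ZPS,Wu}. We are not aware of a proof of the transition, or of an argument that covers small $\omega/t$.

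In this paper we prove the transition for all $\omega/t$, with bounds on the critical coupling that do not depend on $\omega/t$. The SSH polaron is found numerically to be light at the accessible couplings \cite{Marchand,ZPS,Sous}. We show that its mass nevertheless diverges as $\lambda\to\infty$. For the Fr\"ohlich polaron the corresponding fact is due to Lieb and Seiringer \cite{LS}.

At strong coupling the energy is given to leading order by a Pekar functional, as it is in the Fr\"ohlich model \cite{DV,LT}. No expansion in powers of $\omega/\alpha$ is used to locate the minimum of $E$. Instead we determine the sign of a tunneling amplitude between Pekar states. We show that, in a suitable gauge, the semigroup preserves a self-dual cone up to an error that is negligible against this amplitude. The Perron--Frobenius argument for abstract cones is that of Faris \cite{Faris}. Our cone is assembled from circular cones whose axes depend on the phonon configuration; for circular cones with a fixed axis see \cite{Tomioka}. We also use Agmon's weighted estimates \cite{Agmon}. At weak coupling we need a quantitative form of the semigroup domination that goes back to Gross \cite{Gross72}, see also \cite[Proposition 4.1]{MS}.

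The results are stated in Section 2. Section 3 treats strong coupling, and Section 4 weak coupling and the critical point. Appendix A concerns the essential spectrum, and Appendix B lists the Gaussian inequalities that we use.

\section{Main Results}

Inner products are antilinear in the first entry, and $r_\pm=\max\{\pm r,0\}$. We identify $\mathfrak F$ with $L^2(\mathbb R^\Z,\mu)$, where the $X_j$ are independent standard Gaussian variables under $\mu$. Then the vacuum is $\Omega=1$ and $\la f,Nf\ra=\int\|\nabla f\|^2d\mu$. The operator $-N$ generates the stationary Ornstein--Uhlenbeck process $X(s)$, with covariance $\delta_{ij}e^{-|s-s'|}$. Its law and expectation are denoted by $\Pb$ and $\Ex$.

Let $(Ty)_j=y_{j-1}$ be the shift and $(\Gamma f)(X)=f(T^{-1}X)$. On Bloch waves $\Psi_x=e^{iPx}\Gamma^xf$ the hamiltonian acts as
\[
H(P)=\omega N-e^{iP}u_0\Gamma-e^{-iP}\Gamma^*u_0,\qquad P\in\mathbb R/2\pi\Z.
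\]
By the Kato--Rellich theorem $H$ and $H(P)$ are self-adjoint on the domain of $N$, and $H$ is unitarily equivalent to the direct integral of the $H(P)$. The function $E(P)=\inf\spec(H(P))$ is continuous and even. We set
\[
E_*=\min_PE(P)=\inf\spec(H)
\]
and call $P$ a \emph{ground state momentum} if $E(P)=E_*$. For such $P$ the operator $H(P)$ has a ground state, by Proposition \ref{HVZ}.

\begin{Thm}\label{Main}
There are absolute constants $0<\lambda_-<\lambda_+<\infty$ such that the following holds for all $t,\omega>0$.
\begin{itemize}
\item[\rm(i)] If $\lambda\le\lambda_-$, then $P=0$ is the only ground state momentum.
\item[\rm(ii)] If $\lambda\ge\lambda_+$, then every ground state momentum satisfies
\[
|\cos P|\le\tfrac12\exp\Big(-\frac{\alpha^2}{60\,\omega^2}\Big).
\]
\end{itemize}
\end{Thm}

In case (ii) we thus have $E_*<E(0)$, and there are at least two ground state momenta $\pm P$. The passage from (i) to (ii) cannot be analytic.

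\begin{Thm}\label{Critical}
Fix $t,\omega>0$ and let $\alpha_{\rm c}=\inf\{\alpha>0\,|\,E_*<E(0)\}$. Then $\lambda_-\le2\alpha_{\rm c}^2/(t\omega)\le\lambda_+$, and $E_*$ is not a real analytic function of $\alpha$ at $\alpha_{\rm c}$.
\end{Thm}

Our last result bounds the curvature of $E$ at its minima.

\begin{Thm}\label{Mass}
There is an absolute constant $C$ such that, for $\lambda\ge\lambda_+$, every ground state momentum $P$ and all real $\kappa$,
\[
E(P+\kappa)-E_*\le C\,\omega^3\alpha^{-2}\kappa^2 .
\]
Thus the effective mass is at least $\lambda t^2/(2C\omega^2)$ times the bare mass $1/(2t)$.
\end{Thm}

\begin{rem}{\rm
The constants $\lambda_\pm$ given by the proof are far from the numerical critical values, which are of order one. The numerics also suggest that the transition is continuous and that there is only one. We prove neither of these two statements.}
\end{rem}

From now on $\omega=1$. The letters $c,C$ denote positive absolute constants that may change from line to line.

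\section{Strong coupling limit}

We begin with a change of gauge. Let $\mathcal V$ be the unitary on $\mathfrak F$ induced by $X_j\mapsto(-1)^jX_j$, and define signs $\epsilon_x$ by $\epsilon_0=1$, $\epsilon_x\epsilon_{x+1}=(-1)^x$. The map $\Psi_x\mapsto\epsilon_x\mathcal V\Psi_x$ transforms $H$ into
\[
\tilde H=N-2\alpha^2A(\xi)-tW,\qquad \xi=X/(2\alpha),
\]
where
\[
(A(\zeta)y)_j=(\zeta_j+\zeta_{j+1})y_{j+1}+(\zeta_{j-1}+\zeta_j)y_{j-1},\qquad
(Wy)_j=(-1)^j(y_{j+1}-y_{j-1}).
\]
Note that $\|A(\zeta)\|\le4\|\zeta\|_\infty$ and $\|W\|\le2$. Bloch waves of momentum $P$ are now characterized by
\begin{equation}\label{Bloch}
\Psi_{x+1}(-TX)=(-1)^xe^{iP}\Psi_x(X).
\end{equation}
In particular
\begin{equation}\label{Bloch2}
\Psi_{x+2}(T^2X)=e^{iq}\Psi_x(X),\qquad e^{iq}=-e^{2iP}.
\end{equation}
Replacing $P$ by $-P$ if necessary, we take $q\in[0,\pi]$. Then $|\cos P|=\sin(q/2)$, and our task is to show that $q$ is small.

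\subsection{The Pekar variational problem}

For a real unit vector $\psi\in\ell^2(\Z)$ we have $\la\psi,A(\zeta)\psi\ra=\la a(\psi),\zeta\ra$, with
\[
a(\psi)_j=2\psi_j(\psi_{j-1}+\psi_{j+1}).
\]
The Pekar functional is $-\|a(\psi)\|^2$. We introduce
\[
\sigma^2=\sup_\psi\|a(\psi)\|^2,\qquad S(\psi)=\sum_{j\ \rm even}\psi_j|\psi_j|,\qquad v=1.1 .
\]

\begin{lemm}\label{Pekar}
Let $\psi$ be a real unit vector and $a=a(\psi)$.
\begin{itemize}
\item[\rm(i)] $\|a\|_1\le4$ and $3.2\le\sigma^2\le4$.
\item[\rm(ii)] If $S(\psi)=0$, then $\|a\|^2\le2$.
\item[\rm(iii)] $\|Ta-a\|^2\le2+3(\sigma^2-\|a\|^2)^{1/2}$.
\end{itemize}
\end{lemm}
{\it Proof.} Put $p_j=2\psi_j\psi_{j+1}$ and $r=\sum_{j\ \rm even}\psi_j^2$. Then $a_j=p_{j-1}+p_j$, $\sum|p_j|\le2$ and $\sum p_j^2\le4r(1-r)\le1$.

(i) The upper bounds follow at once. For the lower bound take $\psi=(1,2,2,1)/\sqrt{10}$.

(ii) Applying $(x+y)^2\le2x^2+2y^2$ to the terms with even $j$, we get
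\[
\|a\|^2\le4\sum_{j\ \rm odd}\psi_j^2\big[2\psi_{j-1}^2+2\psi_{j+1}^2+(\psi_{j-1}+\psi_{j+1})^2\big].
\]
Since $S(\psi)=0$, the positive and the negative even entries each carry the weight $r/2$. If $\psi_{j-1}$ and $\psi_{j+1}$ have the same sign, the bracket is at most $4(\psi_{j-1}^2+\psi_{j+1}^2)\le2r$. Otherwise it equals $3x^2+3y^2-2xy$ with $x,y\in[0,\sqrt{r/2}]$. This function is convex, and it is at most $2r$ at the corners of the square. Hence $\|a\|^2\le8r(1-r)\le2$.

(iii) Let $\varepsilon=\sigma^2-\|a\|^2$. Comparison with the vector $(|\psi_j|)$ gives $4\sum(p_{j-1}p_j)_-\le\varepsilon$. If $p_{j-1}p_{j+1}<0$, then $p_{j-1}p_j<0$ or $p_jp_{j+1}<0$. Moreover $(p_{j-1}p_{j+1})^2$ is bounded both by $2|p_{j-1}p_j|\psi_{j+2}^2$ and by $2|p_jp_{j+1}|\psi_{j-1}^2$. By the Schwarz inequality, $\sum(p_{j-1}p_{j+1})_-\le\sqrt{2\varepsilon}$. Therefore $\|Ta-a\|^2=\sum(p_{j+1}-p_{j-1})^2\le2+2\sqrt{2\varepsilon}$. $\Box$

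\medskip
For a finite interval $J$ let $A_J(\zeta)$ be the restriction of $A(\zeta)$ to $\ell^2(J)$. Conjugation with $(-1)^j$ shows that its spectrum is symmetric about $0$.

\begin{lemm}\label{Gap}
There is an absolute constant $\gamma>0$ with the following property. Let $\zeta,\phi\in\ell^2(J)$ be real, with $\|\phi\|=1$, $S(\phi)\ge0$ and
\[
\|\zeta\|^2-2\la a(\phi),\zeta\ra+\sigma^2<v .
\]
Then the largest eigenvalue of $A_J(\zeta)$ is simple and has distance at least $\gamma$ from the others. It has a real unit eigenvector $\psi$ such that $\|a(\psi)\|^2\ge2.1$, $S(\psi)>0$, and
\[
\la\psi,y\ra\ge\gamma\|y\|\quad\text{for all real $y$ with }\la\phi,y\ra\ge\|y\|/\sqrt2 .
\]
\end{lemm}
{\it Proof.} We have $2\la a(\phi),\zeta\ra>\|\zeta\|^2+2.1$. Hence $\|\zeta\|>1/2$ and $\la\phi,A_J(\zeta)\phi\ra\ge\sqrt{2.1}\,\|\zeta\|$. Let $e_1$ be the largest eigenvalue and $e_2$ the positive part of the second one. By the symmetry of the spectrum,
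\[
e_1^2+e_2^2\le\tfrac12\mathrm{Tr}\,A_J(\zeta)^2\le4\|\zeta\|^2 .
\]
Thus $e_2\le\sqrt{1.9}\,\|\zeta\|$, which gives the gap. Choose the sign of $\psi$ so that $\la\phi,\psi\ra\ge0$. Then
\[
\sqrt{2.1}\,\|\zeta\|\le\tfrac12(e_1+e_2)+\big(\la\phi,\psi\ra^2-\tfrac12\big)(e_1-e_2).
\]
Since $e_1+e_2\le2\sqrt2\,\|\zeta\|$ and $e_1-e_2\le2\|\zeta\|$, we get $\la\phi,\psi\ra^2\ge\frac12+\frac12(\sqrt{2.1}-\sqrt2)$. So the angle between $\phi$ and $\psi$ is at most $\pi/4-c$, and the last assertion follows.

Along the arc from $\phi$ to $\psi$ the expectation of $A_J(\zeta)$ does not decrease. Hence $\|a(\cdot)\|^2\ge2.1$ on this arc. By Lemma \ref{Pekar} (ii), $S$ has no zero on it, so $S(\psi)>0$. $\Box$

\subsection{Localization of the ground state}

In Subsections 3.2--3.4, $\delta>0$ is small and $\beta$ is a large integer. Both are fixed at the end of Subsection 3.4. We assume that $t\le\delta\alpha^2$ and that $\alpha$ is sufficiently large, depending on $\delta$ and $\beta$. The constants $c,C$ do not depend on $\delta$ or $\beta$. Factors that are polynomial in $\alpha$ are absorbed into $e^{\delta\alpha^2}$. We put $R=\lceil\alpha^5\rceil$.

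To suppress the vacuum fluctuations we use $\hat\xi_j=\mathrm{sgn}(\xi_j)(|\xi_j|-\delta)_+$. A direct computation gives $\int e^{2\alpha^2\hat\xi_j^2}d\mu\le1+(2\alpha\delta)^{-1}e^{-2\alpha^2\delta^2}$. Hence
\begin{equation}\label{Soft}
\int\exp\big(2\alpha^2\|1_\Lambda\hat\xi\|^2\big)\,d\mu\le2\qquad\text{if }|\Lambda|\le30R .
\end{equation}
For real $b\in\ell^2(\Z)$ let $\Omega_b=\exp(\alpha\la b,X\ra-\alpha^2\|b\|^2)$ be the coherent state and $d\mu_b=\Omega_b^2\,d\mu$. Under $\mu_b$ the field $\xi$ is shifted by $b$.

By compactness there are an integer $\ell\ge2$ and finitely many real unit vectors $\phi_i$ supported in $J=[0,\ell)$ such that
\begin{equation}\label{Net}
\frac{\ell}{\ell-1}\|A_J(\zeta)\|\le(1+\delta)\max_i\la a(\phi_i),\zeta\ra\qquad\text{for all }\zeta .
\end{equation}
We take this family to be invariant under multiplication by $(-1)^j$.

A \emph{label} is a pair $\nu=(w_\nu,i)$ with $w_\nu\in\Z$. We set $\phi_\nu=\pm T^{w_\nu}\phi_i$, with a sign that is $2$-periodic in $w_\nu$ and makes $S(\phi_\nu)\ge0$. We write $a_\nu=a(\phi_\nu)$. Let $I_\nu\subset J_\nu\subset\Lambda_\nu$ be the intervals with center $w_\nu$ and radii $R$, $5R$, $10R$. Define
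\begin{align*}
D_\nu&=\|1_{\Lambda_\nu}\hat\xi-a_\nu\|^2+\sigma^2-\|a_\nu\|^2
=\|1_{\Lambda_\nu}\hat\xi\|^2-2\la a_\nu,\hat\xi\ra+\sigma^2,\\
U_x&=\min_\nu\big(D_\nu+4|x-w_\nu|/R\big),\\
m_x&=\max\{\la a_\nu,\xi\ra\,|\,x-\ell<w_\nu\le x\}.
\end{align*}
All three are nonnegative functions of $X$. Thus $U_x$ is small when there is an almost optimal Pekar field near $x$.

\begin{lemm}\label{Bounds}
\begin{itemize}
\item[\rm(i)] $2\sum_j|\xi_j+\xi_{j+1}||y_jy_{j+1}|\le(1+\delta)\sum_xm_x|y_x|^2$ for all finitely supported $y$.
\item[\rm(ii)] $N-2\alpha^2(1+3\delta)m_x\ge\alpha^2\big((1-3\delta)U_x-\sigma^2-C\delta\big)$.
\item[\rm(iii)] $|E_*+\alpha^2\sigma^2|\le C\delta\alpha^2$.
\end{itemize}
\end{lemm}
{\it Proof.} (i) After changing the phases of the $y_j$, the left side is $\la y,A(\xi)y\ra$. Sum over all intervals of $\ell$ sites and use (\ref{Net}). Each bond lies in $\ell-1$ of these intervals and each site in $\ell$ of them.

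(ii) By (\ref{LSI}) and (\ref{Soft}), $N\ge\alpha^2\|1_\Lambda\hat\xi\|^2-1$ with $\Lambda=[x-11R,x+11R]$. Let $\nu$ attain the maximum in $m_x$. Then $m_x\le\la a_\nu,\hat\xi\ra+4\delta$ and $2\la a_\nu,\hat\xi\ra\le12+D_\nu$. Hence
\[
\|1_\Lambda\hat\xi\|^2-2(1+3\delta)m_x\ge(1-3\delta)D_\nu-\sigma^2-C\delta .
\]
Finally $D_\nu\ge U_x-4\ell/R$.

(iii) The lower bound follows from (i) and (ii). For the upper bound use the trial states $\psi\otimes\Omega_{a(\psi)}$, whose energy is at most $-\alpha^2\|a(\psi)\|^2+2t$. $\Box$

\medskip
Let $P$ be a ground state momentum. A normalized ground state of $H(P)$ yields a Bloch wave $\Psi$ with $\tilde H\Psi=E_*\Psi$, $\|\Psi_x\|=1$ and (\ref{Bloch2}). We put $\Psi^L=1_{[-L,L)}\Psi$. Then $\|\Psi^L\|^2=2L$, while $(\tilde H-E_*)\Psi^L$ lives on four sites and has norm $O(1)$. Here and below $O(1)$ means bounded as $L\to\infty$, with all other parameters fixed.

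\begin{lemm}\label{Local}
\begin{itemize}
\item[\rm(i)] $\|1_{\{U_x\ge v\}}\Psi_x\|^2\le e^{-(2.1-C\delta)\alpha^2}$ for all $x$.
\item[\rm(ii)] There are $x_0\in\{0,1\}$ and a label $\nu_0$ with $|w_{\nu_0}|\le\ell$ such that $a=a_{\nu_0}$ satisfies
\[
\|a\|^2\ge\sigma^2-C\delta,\qquad
\mu_a\big(|\Psi_{x_0}|\ge e^{-C\delta\alpha^2}\Omega_a\big)\ge e^{-C\delta\alpha^2}.
\]
\end{itemize}
\end{lemm}
{\it Proof.} (i) Let $h_x=\frac{21}{22}\alpha^2\min\{U_x,v\}$. This is a bounded Lipschitz function of finitely many $X_j$, and
\[
\|\nabla h_x\|^2\le(\tfrac{21}{22})^2\alpha^2U_x,\qquad|h_{x+1}-h_x|\le4\alpha^2/R .
\]
Write $\re\la e^{2h}\Psi^L,(\tilde H-E_*)\Psi^L\ra=O(1)$ in terms of $\Psi'=e^h\Psi^L$. This replaces $N$ by $N-\|\nabla h_x\|^2$ and multiplies the hopping terms by $\cosh(h_{x+1}-h_x)\le1+\delta$. Since $1-3\delta-(\frac{21}{22})^2\ge\frac1{20}$, Lemma \ref{Bounds} gives
\[
\sum_x\la\Psi'_x,(U_x-C_1\delta)\Psi'_x\ra\le O(1)
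\]
with an absolute constant $C_1$. Where $U_x\le C_1\delta$ we have $e^{2h_x}\le e^{2C_1\delta\alpha^2}$. Where $U_x\ge v$ we have $e^{2h_x}=e^{2.1\alpha^2}$ and $U_x-C_1\delta\ge1$. Therefore
\[
e^{2.1\alpha^2}\sum_{-L\le x<L}\|1_{\{U_x\ge v\}}\Psi_x\|^2\le2Le^{2C_1\delta\alpha^2}+O(1).
\]
The summands are $2$-periodic in $x$. Divide by $L$ and let $L\to\infty$.

(ii) The same argument with $h=0$ shows that, for some $x=x_0\in\{0,1\}$,
\[
\la\Psi_x,(N-2\alpha^2(1+\delta)m_x)\Psi_x\ra\le-\alpha^2(\sigma^2-C\delta).
\]
Multiply this by $3/2$ and subtract one half of the inequality in Lemma \ref{Bounds} (ii). We obtain the same bound with $1+\delta$ replaced by $1$. By (\ref{LSI}),
\[
e^{\alpha^2(\sigma^2-C\delta)}\le\int|\Psi_x|e^{2\alpha^2m_x}d\mu
\le\sum_{x-\ell<w_\nu\le x}e^{\alpha^2\|a_\nu\|^2}\la|\Psi_x|,\Omega_{a_\nu}\ra .
\]
The number of terms does not depend on $\alpha$. Also $\|a_\nu\|\le\sigma$, and the overlaps are at most $1$. So one label satisfies both $\|a\|^2\ge\sigma^2-C\delta$ and $\la|\Psi_x|,\Omega_a\ra\ge e^{-C\delta\alpha^2}$. Now apply the Paley--Zygmund inequality to $|\Psi_x|/\Omega_a$, which has norm one in $L^2(\mu_a)$. $\Box$

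\medskip
We call $\nu$ \emph{admissible} for $X$ if $D_\nu<v$.

\begin{lemm}\label{Cluster}
\begin{itemize}
\item[\rm(i)] If $D_\nu,D_{\nu'}<3/2$, then $|w_\nu-w_{\nu'}|<\ell$ or $|w_\nu-w_{\nu'}|>9R$.
\item[\rm(ii)] Let $\|a_\nu\|^2\ge\sigma^2-C\delta$, $\|b\|_1\le4$ and $\|b-a_\nu\|\le3/4$. Then $\nu$ is admissible with $\mu_b$-probability at least $1-2e^{-\alpha^2/8}$.
\end{itemize}
\end{lemm}
{\it Proof.} (i) Otherwise $a_\nu$ and $a_{\nu'}$ have disjoint supports in $\Lambda_\nu\cap\Lambda_{\nu'}$. Completing the square gives
\[
\tfrac12(D_\nu+D_{\nu'})\ge\sigma^2-\tfrac14\|a_\nu+a_{\nu'}\|^2\ge\sigma^2/2\ge1.6 .
\]
(ii) Write $\xi=b+\eta$. Then $|\hat\xi_j-b_j|\le|\hat\eta_j|+\min\{|b_j|,2\delta\}$, and the last sequence has norm at most $\sqrt{8\delta}$. By (\ref{Soft}), $\|1_{\Lambda_\nu}\hat\eta\|\le1/4$ with the stated probability. In that case $D_\nu\le(1+\sqrt{8\delta})^2+C\delta<v$. $\Box$

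\subsection{Positivity of the transfer operator}

By Lemma \ref{Cluster} (i), the admissible labels form clusters of diameter less than $\ell$, at mutual distance more than $9R$. From each cluster we \emph{select} the lexicographically first label. Let $G_\nu$ be the set of $X$ for which $\nu$ is selected. The projections $\Pi_\nu=1_{I_\nu}\otimes1_{G_\nu}$ are mutually orthogonal. We put $\Pi=\sum_\nu\Pi_\nu$. If $U_x<v$, then $x\in I_\nu$ for some selected $\nu$. Thus, by Lemma \ref{Local} (i),
\begin{equation}\label{Tail}
\|(1-\Pi)\Psi^L\|^2\le2Le^{-(2.1-C\delta)\alpha^2}.
\end{equation}

The circular cone
\[
\cC_\nu=\{y\in\ell^2(I_\nu;\mathbb R)\,|\,\la\phi_\nu,y\ra\ge\|y\|/\sqrt2\}
\]
is self-dual. Every $y\in\ell^2(I_\nu;\mathbb R)$ is therefore a difference $y_+-y_-$ of two orthogonal vectors in $\cC_\nu$, which depend continuously on $y$. For a unit vector $e\in\cC_\nu$ one has $\|y_\pm\|\ge\la e,y\ra_\pm$. Let $\cC$ be the set of $F\in\mathrm{ran}\,\Pi$ with $1_{I_\nu}F(X)\in\cC_\nu$ for all $\nu$ and a.e.\ $X\in G_\nu$. Decomposing pointwise, we write each real $F\in\mathrm{ran}\,\Pi$ as $F_+-F_-$, with orthogonal $F_\pm\in\cC$. The whole construction is invariant under translations by two sites.

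Set $\tau=1/\lceil\alpha\rceil$ and
\[
B=\Pi\,e^{-\tau(\tilde H-E_*)}\,\Pi,\qquad0\le B\le1 .
\]
We approximate $B$ by an operator that preserves $\cC$. Let $Y=2\alpha^2A(\xi)+tW$ and $Y_\nu=1_{J_\nu}Y1_{J_\nu}$. Let $M_\nu$ be the value at time $\tau$ of the solution of
\[
\dot M(s)=M(s)Y_\nu(X(s)),\qquad M(0)=1 .
\]
For an interval $\Lambda$ put $Z_\Lambda=\max\{|\xi_j(s)-\xi_j(0)|:j\in\Lambda,\ 0\le s\le\tau\}$. Define $K$ by
\[
\la F,KF'\ra=e^{\tau E_*}\!\!\sum_{|w_\nu-w_{\nu'}|\le3R}\!\!
\Ex\Big[1_{\{Z_{J_\nu}\le\delta\}}\big\la(\Pi_\nu F)(X(0)),M_\nu(\Pi_{\nu'}F')(X(\tau))\big\ra\Big].
\]

\begin{Prop}\label{Transfer}
\begin{itemize}
\item[\rm(i)] $\|B-K\|\le e^{-c\delta^2\alpha^3}$.
\item[\rm(ii)] Let $|w_\nu-w_{\nu'}|\le3R$, $X(0)\in G_\nu$, $X(\tau)\in G_{\nu'}$ and $Z_{J_\nu}\le\delta$. Let $\varphi_s$ be any piecewise constant family of real unit vectors supported in $J_\nu$. Then, for $y\in\cC_\nu$ and $y'\in\cC_{\nu'}$,
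\[
\la y,M_\nu y'\ra\ge\|y\|\|y'\|\exp\Big(\alpha\int_0^\tau\la a(\varphi_s),X(s)\ra\,ds-C\delta\alpha^2\tau\Big).
\]
\end{itemize}
\end{Prop}
{\it Proof.} (i) Expand $e^{-\tau(N-Y)}$ and $e^{-\tau(N-Y_\nu)}$ in Dyson series. For $s\le1$, both $Ye^{-sN}$ and $Y_\nu e^{-sN}$ have norm at most $C\alpha^2s^{-1/2}$. So the $k$-th terms have norm at most $(C\alpha^2/\sqrt k)^k$, and those with $k\ge R$ contribute at most $e^{-R}$. The terms with $k<R$ move the electron by fewer than $R$ sites. Between $\Pi_\nu$ and $\Pi_{\nu'}$ they agree in the two series, and they vanish if $|w_\nu-w_{\nu'}|>3R$.

Each label has only polynomially many others within distance $3R$. By the Schur test it therefore suffices to compare $\Pi_\nu e^{-\tau(N-Y_\nu)}\Pi_{\nu'}$ with the corresponding term of $K$. Now $Y_\nu$ is a finite matrix, affine in finitely many $X_j$. The Feynman--Kac formula represents this operator by the expectation in the definition of $K$, without the restriction on $Z_{J_\nu}$.

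It remains to estimate the omitted paths. The process $X_j(s)$ is $e^{-s}$ times a Brownian motion started at $X_j(0)$ and taken at time $e^{2s}-1$. Hence, if $|\Lambda|\le30R$ and $|\xi_j(0)|\le4$ on $\Lambda$,
\begin{equation}\label{Increment}
\Pb\big(Z_\Lambda>r\,\big|\,X(0)\big)\le CRe^{-cr^2\alpha^3}\qquad\text{for }r\ge\delta/2 .
\end{equation}
On $G_\nu$ this applies to $\Lambda=J_\nu$, and $\|M_\nu\|\le\exp(C\alpha(1+Z_{J_\nu}))$. So the conditional expectation of $\|M_\nu\|^21_{\{Z_{J_\nu}>\delta\}}$ is at most $e^{-c\delta^2\alpha^3}$. The Schwarz inequality completes the proof.

(ii) Put $J=J_\nu$, so that $I_{\nu'}\subset J\subset\Lambda_{\nu'}$. Lemma \ref{Gap} applies to $\zeta=1_J\hat\xi(0)$ with $\phi_\nu$, and to $\zeta'=1_J\hat\xi(\tau)$ with $\phi_{\nu'}$. Let $\psi,\psi'$ be the resulting eigenvectors and $e_1$ the largest eigenvalue of $A_J(\zeta)$.

Since $\|A_J(\zeta)-A_J(\zeta')\|\le4\delta$, the gap implies that one of $\pm\psi'$ is within $C\delta$ of $\psi$. On the short arc joining them $\|a(\cdot)\|^2>2$, so $S$ does not change sign there. As $S(\psi)$ and $S(\psi')$ are both positive, it follows that $\|\psi-\psi'\|\le C\delta$. Hence
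\[
\la\psi,y\ra\ge\gamma\|y\|,\qquad\la\psi,y'\ra\ge\tfrac\gamma2\|y'\| .
\]
The vector $y(s)=M(s)^*y$ solves $\dot y=2\alpha^2(A_J(\zeta)+\Delta_s)y$ with $\|\Delta_s\|\le C\delta$. Let $\rho=\|y^\perp(s)\|/\la\psi,y(s)\ra$, where $y^\perp$ is the component orthogonal to $\psi$. Then $\rho(0)\le1/\gamma$ and
\[
\dot\rho\le2\alpha^2\big(-\gamma\rho+C\delta(1+\rho)^2\big),\qquad
\frac d{ds}\log\la\psi,y(s)\ra\ge2\alpha^2\big(e_1-C\delta(1+\rho)\big).
\]
For small $\delta$, $\rho$ stays below $1/\gamma$. Since $\alpha^2\tau$ is large, $\rho(\tau)\le\gamma/4$. Consequently
\[
\la y(\tau),y'\ra\ge\tfrac14\gamma^2e^{2\alpha^2\tau(e_1-C\delta)}\|y\|\|y'\| .
\]
Finally $e_1\ge\la a(\varphi_s),\xi(s)\ra-C\delta$, and $\gamma^2/4\ge e^{-\delta\alpha^2\tau}$. $\Box$

\subsection{The ground state momentum for large $\alpha$}

\begin{Prop}\label{Large}
There are absolute constants $\delta,\alpha_0>0$ such that $q\le e^{-\alpha^2/60}$ whenever $\alpha\ge\alpha_0$ and $t\le\delta\alpha^2$.
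\end{Prop}
{\it Proof.} Let $n=3\beta/\tau$. For $\vartheta\in[0,2\pi)$ put $F=\Pi\,\re(e^{i\vartheta}\Psi^L)$. We estimate $\la F_+,K^nF_-\ra$ from above and from below.

\emph{Step 1: upper bound.} Since $\tilde H$ is real, the expectation of $\tilde H-E_*$ in $\re(e^{i\vartheta}\Psi^L)$ is $O(1)$. The operator $1-e^{-\tau(\tilde H-E_*)}$ is nonnegative and is bounded above both by $1$ and by $\tau(\tilde H-E_*)$. With (\ref{Tail}) this gives
\[
\la F,(1-B)F\ra\le4Le^{-(2.1-C\delta)\alpha^2}+O(1).
\]
As $\|F_++F_-\|=\|F\|$ and $0\le B\le1$,
\[
4\la F_+,B^nF_-\ra\le\la F,(1-B^n)F\ra\le n\la F,(1-B)F\ra .
\]
By Proposition \ref{Transfer} (i), $\|B^n-K^n\|\le e^{-3\alpha^2}$. Thus, uniformly in $\vartheta$,
\begin{equation}\label{Upper}
\la F_+,K^nF_-\ra\le Le^{-(2.1-C\delta)\alpha^2}+O(1).
\end{equation}

\emph{Step 2: the end points.} Take $x_0,\nu_0,a$ from Lemma \ref{Local} (ii). Let $\cA$ be the set of $X$ for which $\nu_0$ is admissible and $|\Psi_{x_0}|\ge e^{-C\delta\alpha^2}\Omega_a$. By Lemma \ref{Cluster} (ii), $\mu_a(\cA)\ge e^{-C\delta\alpha^2}$.

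For $X\in\cA$ let $\nu$ be the selected label in the cluster of $\nu_0$, and $y=1_{I_\nu}\Psi(X)$. One of the four vectors $(\re y)_\pm$, $(\mathrm{Im}\,y)_\pm$ has norm at least $\|y\|/2$. Let $e\in\cC_\nu$ be the direction of the first such vector, and $z(X)=\la e,y\ra$. Then
\[
|z(X)|\ge\|y\|/2\ge e^{-C\delta\alpha^2}\Omega_a(X).
\]
By (\ref{Bloch2}), for every integer $k$ with $T^{2k}I_\nu\subset[-L,L)$,
\begin{equation}\label{Ends}
\|1_{T^{2k}I_\nu}F_\pm(T^{2k}X)\|\ge\big(\re e^{i(\vartheta+kq)}z(X)\big)_\pm .
\end{equation}
Choose $\cA_\pm\subset\cA$ as in Lemma \ref{Median}, for the measure $\mu_a$. For $\theta\in[0,\pi]$ one has
\[
\int_0^{2\pi}(\cos\vartheta)_+(\cos(\vartheta+\theta))_-\,d\vartheta=\tfrac12(\sin\theta-\theta\cos\theta)\ge c\theta^3 .
\]
Hence, for $X\in\cA_-$ and $X'\in\cA_+$,
\begin{equation}\label{Angle}
\int_0^{2\pi}\big(\re e^{i\vartheta}z(X)\big)_+\big(\re e^{i(\vartheta+q)}z(X')\big)_-\,d\vartheta
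\ge q^3e^{-C\delta\alpha^2}\Omega_a(X)\Omega_a(X').
\end{equation}

\emph{Step 3: a tunneling path.} Let $\nu(s)$ be $\nu_0$ translated by $0$, $1$ or $2$ sites, according as $s<\beta$, $\beta\le s<2\beta$ or $s\ge2\beta$. Write $a_s=a_{\nu(s)}$. Let $\cG$ be the event that
\begin{itemize}
\item[(a)] $X(0)\in\cA_-$ and $X(3\beta)\in T^2\cA_+$,
\item[(b)] $\nu(k\tau)$ is admissible for $X(k\tau)$, for $0\le k\le n$,
\item[(c)] $|\xi_j(s)-\xi_j(k\tau)|\le\delta$ for $|j|\le10R$, $k\tau\le s\le(k+1)\tau$ and $0\le k<n$.
\end{itemize}
By the Markov property, $\la F_+,K^nF_-\ra$ is a sum of path integrals over sequences of $n+1$ labels. By Proposition \ref{Transfer} (ii) and self-duality, each factor $1_{I_\nu}M_\nu$ maps $\cC_{\nu'}$ into $\cC_\nu$, and it multiplies norms by at least the exponential displayed there. In particular all integrands are nonnegative.

We keep only the paths in $\cG$, with the selected labels from the clusters of the $\nu(k\tau)$, and their translates by multiples of $10R$ of modulus at most $L/2$. For large $L$ there are at least $L/(20R)$ translates, and they have different initial labels. A translation merely shifts $\vartheta$ in (\ref{Ends}). Using (\ref{Angle}) and Lemma \ref{Bounds} (iii), we obtain
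\begin{equation}\label{Lower}
\int_0^{2\pi}\la F_+,K^nF_-\ra\,d\vartheta\ge
Lq^3e^{-\alpha^2(3\beta\sigma^2+2\|a\|^2+C\beta\delta)}\,\Ex\big[1_\cG\,e^{\mathcal L}\big],
\end{equation}
where
\[
\mathcal L=\alpha\la a,X(0)\ra+\alpha\la T^2a,X(3\beta)\ra+\alpha\int_0^{3\beta}\la a_s,X(s)\ra\,ds .
\]

\emph{Step 4: the Gaussian integral.} Under the tilted measure $d\Pb'=e^{\mathcal L}d\Pb/\Ex e^{\mathcal L}$, the process $\xi(s)$ is shifted by
\[
b(s)=\frac12\int_{\mathbb R}e^{-|s-s'|}a_{s'}\,ds'
=a_s-\frac12\sum_{i=1,2}\mathrm{sgn}(s-i\beta)\,e^{-|s-i\beta|}d_i ,
\]
where $d_i=T^ia-T^{i-1}a$ and $\mathrm{sgn}(0)=1$. By Lemma \ref{Pekar} (iii), $\|d_1\|^2=\|d_2\|^2\le2+C\sqrt\delta$. Furthermore
\begin{align*}
\alpha^{-2}\log\Ex e^{\mathcal L}
&=\la a,b(0)\ra+\la T^2a,b(3\beta)\ra+\int_0^{3\beta}\la a_s,b(s)\ra\,ds\\
&\ge(2+3\beta)\|a\|^2-\|d_1\|^2-Ce^{-\beta}.
\end{align*}

It remains to bound $\Pb'(\cG)$. The vectors $b(0)$ and $b(3\beta)$ are within $Ce^{-\beta}$ of $a$ and $T^2a$, respectively. The Schwarz inequality gives $\mu_b(\cA_\pm)\ge\mu_a(\cA_\pm)^2e^{-4\alpha^2\|a-b\|^2}$ for any $b$. By (\ref{Borell}), condition (a) therefore has $\Pb'$-probability at least $e^{-C(\delta+e^{-\beta})\alpha^2}$.

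Next, $\|b(s)\|_1\le4$ and $\|b(s)-a_s\|\le\frac12(1+e^{-\beta})\|d_1\|\le3/4$. So Lemma \ref{Cluster} (ii) shows that (b) fails with probability at most $2(n+1)e^{-\alpha^2/8}$. Since $\|\dot b(s)\|\le C$, (\ref{Soft}) and (\ref{Increment}) show that (c) fails with probability at most $Cne^{-\alpha^2/8}$. For large $\beta$ and small $\delta$ these errors are negligible, and $\Pb'(\cG)\ge e^{-C(\delta+e^{-\beta})\alpha^2}$.

Inserting these estimates in (\ref{Lower}), we find
\[
\int_0^{2\pi}\la F_+,K^nF_-\ra\,d\vartheta\ge Lq^3\exp\big(-(2+Ce^{-\beta}+C\beta\sqrt\delta)\alpha^2\big).
\]
We compare with (\ref{Upper}), divide by $L$ and let $L\to\infty$. This gives
\[
q^3\le\exp\big(-(0.1-Ce^{-\beta}-C\beta\sqrt\delta)\alpha^2\big).
\]
Choosing first $\beta$ and then $\delta$, we arrive at $q^3\le e^{-\alpha^2/20}$. $\Box$

\subsection{The ground state momentum for bounded $\alpha$}

From here on $\delta$ and $\alpha_0$ are fixed, and constants may depend on them.

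\begin{Prop}\label{Small}
If $\alpha\le\alpha_0$ and $\lambda$ exceeds an absolute constant, then every ground state momentum satisfies $\cos^2P\le C/\lambda$.
\end{Prop}
{\it Proof.} First let $t=0$. We have $\mathcal V\Gamma\mathcal V=\Gamma(-1)^N$. If an operator $O$ anticommutes with $(-1)^N$, then conjugation by $i^{N^2}$ turns $O(-1)^N$ into $iO$. Hence $H(P)$ is unitarily equivalent to
\[
\hat H(Q)=N-\alpha e^{iQ}(X_0+X_1)\Gamma-\alpha e^{-iQ}\Gamma^*(X_0+X_1),\qquad Q=P+\pi/2 .
\]
We work in the occupation number basis, and $|f|$ now denotes the modulus in this basis. The off-diagonal entries of $\hat H(0)$ are nonpositive and dominate those of $\hat H(Q)$ in modulus. The entry of $\hat H(Q)$ between $\Omega$ and $\Omega_1=b_0^*\Omega$ is $-2\alpha\cos Q$. Therefore
\begin{equation}\label{PF}
\la f,\hat H(Q)f\ra\ge\la|f|,\hat H(0)|f|\ra+4\alpha(1-|\cos Q|)\,|f(\Omega)f(\Omega_1)| .
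\end{equation}
So $e=\inf\spec(\hat H(0))$ is the value of $E_*$ at $t=0$. By Proposition \ref{HVZ} it is a discrete eigenvalue.

For $\alpha>0$ the matrix $\hat H(0)$ is irreducible. Indeed, the electron can move by two sites, creating and then annihilating a phonon on the site between, and it can remove a phonon at $j$ by crossing the bond $(j-1,j)$ in either direction. Thus $e$ is simple, with a strictly positive unit eigenvector $\Phi$. At $\alpha=0$ it is simple with $\Phi=\Omega$. By continuity, the spectral gap and $\Phi(\Omega)$ are bounded below for $\alpha\in[0,\alpha_0]$. The eigenvalue equation gives $(1-e)\Phi(\Omega_1)\ge2\alpha\Phi(\Omega)$, so $\Phi(\Omega_1)\ge c\alpha$.

Now let $t>0$, which changes $H(P)$ by at most $2t$ in norm. For a ground state momentum $P$ there is then a unit vector $f$ with $\la f,\hat H(Q)f\ra\le e+5t$. By (\ref{PF}) and the gap, $\||f|-\Phi\|\le C\sqrt t\le C\alpha\lambda^{-1/2}$. For large $\lambda$ this implies $|f(\Omega)f(\Omega_1)|\ge c\alpha$. Using (\ref{PF}) again, we get $1-|\sin P|\le Ct/\alpha^2$. $\Box$

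\medskip\noindent{\large\sf Proof of Theorem \ref{Main} (ii)}\\
Take $\lambda_+\ge\max\{2,2/\delta\}$. For $\alpha\ge\alpha_0$ use Proposition \ref{Large} and $|\cos P|\le q/2$. For $\alpha\le\alpha_0$ use Proposition \ref{Small}, increasing $\lambda_+$ if necessary. $\Box$

\subsection{The effective mass}

\noindent{\large\sf Proof of Theorem \ref{Mass}}\\
Let $\theta_x$ be bounded real Lipschitz functions of finitely many $X_j$, with $\theta_{x+1}(-TX)=\theta_x(X)+1$. By (\ref{Bloch}), $e^{\pm i\kappa\theta_x}\Psi_x$ are Bloch waves of momenta $P\pm\kappa$. Both have energy at least $E_*$ per site. Adding the two energies, we get
\begin{equation}\label{Boost}
E(P+\kappa)-E_*\le2\kappa^2\int\Big(\|\nabla\theta_0\|^2|\Psi_0|^2+(\theta_1-\theta_0)^2|\tilde u\Psi_0\Psi_1|\Big)d\mu ,
\end{equation}
where $\tilde u=t+\alpha(X_0+X_1)$. Since $t\le\alpha^2$ and $E_*\le0$, we have $\la\Psi_1,N\Psi_1\ra\le C(1+\alpha^2)$. Hence $\|\tilde u\Psi_1\|\le C(1+\alpha^2)$. For $\alpha\le\alpha_0$ the choice $\theta_x=x$ proves the theorem.

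For $\alpha\ge\alpha_0$ let $\rho_\nu=(3/2-D_\nu)_+$ and
\[
\theta_x=x+\frac{\sum_\nu(w_\nu-x)\rho_\nu}{\max\{1/3,\sum_\nu\rho_\nu\}},
\]
where both sums run over $|w_\nu-x|\le R$. The required covariance holds because the family $\{\phi_i\}$ is invariant under multiplication by $(-1)^j$, which changes the sign of $a(\phi_i)$.

Consider the open set $\{U_0<v\}$. By Lemma \ref{Cluster} (i), the sums for $x=0$ and $x=1$ involve the same labels with $\rho_\nu\ne0$. These lie within distance $\ell$ of each other, and $\sum\rho_\nu>1/3$. So $\theta_0=\theta_1$ on this set. Since $\|\nabla\rho_\nu\|\le C/\alpha$, also $\|\nabla\theta_0\|\le C/\alpha$ there. On the complement, $|\theta_1-\theta_0|$ and $\|\nabla\theta_0\|$ are at most $CR^2$, and the contribution to (\ref{Boost}) is exponentially small by Lemma \ref{Local} (i). $\Box$

\section{Existence of a critical coupling}

\subsection{Weak coupling}

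Throughout this subsection $\lambda\le1$, so that $\alpha^2\le t/2$.

Suppose first that $t\le t_1$, where $t_1$ is a small absolute constant. Then $H(P)$ is a small perturbation of $N$, and $E$ is jointly analytic in $t,\alpha,P$ \cite[Chapter VII]{Kato}. It is even in $P$ and in $\alpha$, and it equals $-2t\cos P$ at $\alpha=0$. Hence
\begin{equation}\label{Anti}
E(P)-E(0)\ge2t(1-\cos P)-C\lambda tP^2\qquad(|P|\le\pi,\ t\le t_1).
\end{equation}

Now let $t\ge t_1$. Constants and powers of $t$ can then be absorbed into factors $e^{\pm Ct}$. Let $\bar u$ be $u_0$ truncated to the interval $[t/2,3t/2]$. Let $\bar H(P)$ be $H(P)$ with $u_0$ replaced by $\bar u$, and $\bar E=\inf\spec(\bar H(0))\in[-3t,0]$. A unit vector is called \emph{low} for one of these operators if it lies in its spectral subspace for $(-\infty,3t+1]$. Note that $E(P)\le2t$.

\begin{lemm}\label{Low}
If $f$ is low for $H(P)$ or for $\bar H(P)$, then $\|f\|_4\le e^{Ct}$ and
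\[
|\la f,(H(P)-\bar H(P))f\ra|\le\eta:=e^{Ct-t/(16\lambda)} .
\]
\end{lemm}
{\it Proof.} The operators $\bar u\Gamma$ and $\Gamma^*\bar u$ are bounded by $3t/2$ on every $L^p$. Applying (\ref{Nelson}) to each factor in the Dyson series gives $\|e^{-2\bar H(P)}\|_{2\to4}\le e^{6t}$.

For $H(P)$ put $N_k=\min\{N,k\}$ and $f_s=e^{sN_k/2}e^{-sH(P)}f$, $s\le2$. The hopping terms change $N$ by at most one. Therefore
\[
\frac d{ds}\|f_s\|^2\le-\la f_s,Nf_s\ra+4t\|f_s\|^2+C\alpha\|f_s\|\|(N+1)^{1/2}f_s\|\le Ct\|f_s\|^2 .
\]
Letting $k\to\infty$ we get $\|e^Ne^{-2H(P)}\|\le e^{Ct}$. By (\ref{Nelson}), $\|e^{-2H(P)}\|_{2\to4}\le e^{Ct}$. This proves the first claim.

Since $u_0-t$ is a centered Gaussian variable of variance $\lambda t$, we have $\|u_0-\bar u\|_2^2\le\lambda te^{-t/(8\lambda)}$. The second claim follows from H\"older's inequality. $\Box$

\begin{lemm}\label{Weak}
There is an absolute constant $C_2$ such that, with $\kappa=e^{-C_2t}$, the following holds.
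\begin{itemize}
\item[\rm(i)] $E(P)\ge E(0)+\kappa P^2-2\eta$ for $|P|\le\pi$.
\item[\rm(ii)] If $\eta<\kappa/4$, then $E(0)$ is a simple eigenvalue with a spectral gap of at least $\kappa/2$.
\end{itemize}
\end{lemm}
{\it Proof.} Lemma \ref{Low} gives $E(0)\le\bar E+\eta$. Let $f$ be low for $H(P)$, and let $|f|$ be its modulus as a function of $X$. Since $r\ge1-e^{-r}$,
\begin{align*}
\la f,(H(P)-E(0))f\ra+2\eta&\ge\la f,(\bar H(P)-\bar E)f\ra\\
&\ge e^{\bar E}\big[\la|f|,e^{-\bar H(0)}|f|\ra-\la f,e^{-\bar H(P)}f\ra\big].
\end{align*}
The Dyson series has the form $e^{-\bar H(P)}=\sum_{m\in\Z}e^{imP}K_m$, with positivity preserving $K_m$ that do not depend on $P$. The operators $K_0-e^{-N}$ and $K_1-\frac t2e^{-N}\Gamma$ are positivity preserving too. Hence, for $m=0$ and for $m=1$,
\begin{equation}\label{Dirichlet}
\la f,(H(P)-E(0))f\ra+2\eta\ge e^{-Ct}\,\Ex\Big[|f(X)f(X')|-\re e^{imP}\overline{f(X)}f(X')\Big],
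\end{equation}
where $X=X(0)$ and $X'=T^{-m}X(1)$. The integrand is nonnegative.

(i) We may assume $P\in[0,\pi]$. Since $\|f\|_4\le e^{Ct}$, the set $\cA=\{|f|\ge1/2\}$ has measure at least $e^{-Ct}$. Apply Lemma \ref{Median} to $f$ on $\cA$. For $X\in\cA_-$ and $X'\in\cA_+$, the integrand with $m=1$ is at least $cP^2$. By (\ref{Borell}) this event has probability at least $e^{-Ct}$. Now take the infimum over $f$.

(ii) Suppose that the spectral subspace of $H(0)$ for $[E(0),E(0)+\kappa/2]$ has dimension at least two. By continuity along a half circle from $f$ to $-f$, it contains a real unit vector with $\|f_+\|=\|f_-\|$. Both sets $\{\pm f\ge1/2\}$ then have measure at least $e^{-Ct}$. By (\ref{Borell}), the right side of (\ref{Dirichlet}) with $m=0$ is at least $\kappa$ if $C_2$ is large. The left side is smaller than $\kappa$, which is a contradiction. $\Box$

\medskip\noindent{\large\sf Proof of Theorem \ref{Main} (i)}\\
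For $t\le t_1$ use (\ref{Anti}). Let $t\ge t_1$ and let $\lambda$ be small. For complex $|P|\le1$,
\[
\|(H(P)-H(0))(H(0)-E(0)+1)^{-1}\|\le e^{Ct}|P| .
\]
By Lemma \ref{Weak} (ii) and analytic perturbation theory, $E$ extends to an even analytic function on a disc $|P|\le\rho=e^{-Ct}$, with $|E(P)-E(0)|\le1$. By Cauchy's estimates there is a number $e_2$ such that
\[
|E(P)-E(0)-e_2P^2|\le2\rho^{-4}P^4\qquad\text{for real }|P|\le\rho/2 .
\]
Put $P_1^2=\kappa\rho^4/16$. If $\lambda$ is below an absolute constant, then $2\eta\le\kappa P_1^2/8$. Lemma \ref{Weak} (i) at $P=P_1$ gives $e_2\ge3\kappa/4$. Hence $E(P)-E(0)\ge\kappa P^2/2$ for $|P|\le P_1$. For $P_1\le|P|\le\pi$ the same bound follows directly from Lemma \ref{Weak} (i). $\Box$

\subsection{Failure of analyticity}

\noindent{\large\sf Proof of Theorem \ref{Critical}}\\
The bounds on $\alpha_{\rm c}$ follow from Theorem \ref{Main}. By continuity, $E_*=E(0)$ for $\alpha\le\alpha_{\rm c}$. By Proposition \ref{HVZ}, $E(0)$ is a discrete eigenvalue at $\alpha=\alpha_{\rm c}$. Rellich's theorem \cite[Chapter VII]{Kato} shows that near $\alpha_{\rm c}$ it is the minimum of finitely many real analytic functions $e_i(\alpha)$. One of them agrees with $E_*$ along a sequence increasing to $\alpha_{\rm c}$.

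If $E_*$ were analytic at $\alpha_{\rm c}$, we would have $E_*=e_i\ge E(0)$ in a full neighborhood of $\alpha_{\rm c}$. This contradicts the definition of $\alpha_{\rm c}$. $\Box$

\appendix

\section{The bottom of the essential spectrum}

The following bound is well known for other polaron models, see \cite{Moller}. We give a short proof based on the pull-through formula.

\begin{Prop}\label{HVZ}
For all $t,\alpha\ge0$ and all $P$, $\inf\mathrm{ess.\,spec}(H(P))\ge E_*+1$.
\end{Prop}
{\it Proof.} Let $b(k)=\sum_je^{ikj}b_j$. On vectors with finitely many phonons, as an identity in $L^2(dk;\mathfrak F)$,
\[
b(k)H(P)=(H(P+k)+1)b(k)-g(k),
\]
where $g(k)=\alpha(1-e^{ik})(e^{iP}\Gamma+e^{-i(P+k)}\Gamma^*)$. Let $e<E_*+1$. Then $r(k)=(H(P+k)+1-e)^{-1}$ is smooth and periodic in $k$, and $r(k)(N+1)^{1/2}$ is uniformly bounded. We have
\[
b(k)f=r(k)g(k)f+r(k)b(k)(H(P)-e)f .
\]
The Fourier coefficients of the first term are at most $C'\|f\|/|j|$. The second term has norm at most $C'\|(H(P)-e)f\|$ in $L^2(dk;\mathfrak F)$. Here $C'$ depends on the parameters but not on $f$.

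Suppose that $e$ belongs to the essential spectrum. Take a normalized Weyl sequence $f_n$ of vectors with finitely many phonons, converging weakly to zero. Then $\la f_n,Nf_n\ra$ is bounded and $\sum_{|j|>L}\|b_jf_n\|^2\le C''/L+o(1)$. Let $Q_L$ project onto the states with at most $L$ phonons, all in $[-L,L]$. It has finite rank, and
\[
1-Q_L\le N/L+\sum_{|j|>L}b_j^*b_j .
\]
So $\liminf_n\|Q_Lf_n\|>0$ for large $L$, which is a contradiction. $\Box$

\section{Gaussian inequalities}

The three inequalities below do not depend on the dimension, and hence they hold on $\mathbb R^\Z$.

The logarithmic Sobolev inequality \cite{Gross75} states that $\int|f|^2\log|f|\,d\mu\le\la f,Nf\ra$ for $\|f\|=1$. By the inequalities of Jensen and Schwarz it implies, for real $V\in L^1(|f|^2d\mu)$,
\begin{equation}\label{LSI}
\la f,(N-V)f\ra\ge-\log\int|f|e^Vd\mu\ge-\frac12\log\int e^{2V}d\mu .
\end{equation}
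Nelson's hypercontractive estimate \cite{Nelson} is
\begin{equation}\label{Nelson}
\|e^{-sN}f\|_{p'}\le\|f\|_p\qquad\text{if }1<p\le p'\le1+e^{2s}(p-1).
\end{equation}
Borell's reverse hypercontractive estimate \cite{Borell}, see also \cite{MORSS}, gives $\la f,e^{-sN}f'\ra\ge\|f\|_{1/2}\|f'\|_{1/2}$ for $f,f'\ge0$ and $e^{-s}\le1/2$. In particular, for measurable sets $\cA,\cA'$,
\begin{equation}\label{Borell}
\Pb\big(X(0)\in\cA,\ X(s)\in\cA'\big)\ge\mu(\cA)^2\mu(\cA')^2\qquad(s\ge1).
\end{equation}
We use (\ref{Borell}) together with the following observation.

\begin{lemm}\label{Median}
Let $z$ be a measurable complex function without zeros on a set $\cA$ of measure $m<\infty$. There are subsets $\cA_\pm$, each of measure at least $m/8$, with the following property. For $X\in\cA_-$, $X'\in\cA_+$ and $q\in[0,\pi]$, the angle between $z(X)$ and $e^{iq}z(X')$ is at least $q/2$.
\end{lemm}
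{\it Proof.} On a subset of measure at least $m/4$, $z$ takes its values in one quadrant. Let $\cA_-$ and $\cA_+$ be the parts of this subset where $\arg z$ is at most, respectively at least, its median. Then $q+\arg z(X')-\arg z(X)\in[q,3\pi/2]$. $\Box$

\end{document}
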